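\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Det{\operatorname{Det}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\RE{\operatorname{Re}}
\newcommand\IM{\operatorname{Im}}
\newcommand\lam{\lambda}
\newcommand\tet{\theta}

\begin{document}

\title[An elementary calculation of the phase of the determinant]
{An elementary proof of the Abanov--Braverman theorem on the phase of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an invertible elliptic differential operator with self-adjoint leading symbol on a closed manifold of odd dimension. Abanov and Braverman proved that if reflection in the imaginary axis preserves the spectrum of $D$, then the phase of its zeta-regularized determinant is $\pi$ times the number of eigenvalues on the upper imaginary half-axis. Their proof depends on Wodzicki's theorem that the residue of a pseudo-differential projection is zero. We give a short proof which avoids this theorem. It suffices to know that the residue is real, and this follows from a one-line identity for an involution. Beyond the basic pseudo-differential calculus we use only Seeley's construction of complex powers and Lidskii's trace theorem.
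\end{abstract}
\maketitle
\tableofcontents

%-----------------------------------------------------
\section{Introduction}\label{S:introd}

Abanov and Braverman \cite{AB} explained why the determinants of certain non self-adjoint Dirac-type operators have topologically invariant phases. Their applications rest on one result, \cite[Theorem~3.2]{AB}: {\em if an invertible elliptic differential operator $D$ on a closed odd-dimensional manifold has a self-adjoint leading symbol, and its spectrum is invariant under $\lam\mapsto-\bar\lam$, then $\IM\zeta'_\tet(0,D)=-\pi m_+$.} Here $m_+$ counts the eigenvalues on the upper imaginary half-axis, and the spectral cut lies just to the left of that half-axis.

The difficulty is that the sum $f(s)$ of $\lam^{-s}$ over the eigenvalues in the right half-plane might have a pole at $s=0$. In \cite{AB} such poles are excluded by Wodzicki's theorem \cite{Wod} that the noncommutative residue of every pseudo-differential projection vanishes. This is a deep fact. It is equivalent \cite[Lemma~2.7]{BL} to the regularity at $0$ of the $\eta$-functions of all self-adjoint elliptic operators, which Atiyah, Patodi and Singer \cite{APS} and Gilkey \cite{Gil} established by global $K$-theoretic arguments. Braverman and Kappeler \cite[\S4]{BK} later expressed the determinant of $D$ through $D^2$ and the $\eta$-invariant of $D$. The theorem can also be read off from their formula, but the same regularity is needed to define the $\eta$-invariant. For the related case of symmetry about the real axis, see \cite[Appendix~A]{BK} and \cite{Br}.

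We show that the deep fact can be dispensed with. {\em The symmetry of the spectrum makes the residue of $f$ at $0$ purely imaginary, so one only has to see that it is real.} The residue is determined by the sign operator $F$ of $D$, and it is real because every involution is similar to its adjoint:
\[
   (1+F^*F)\,F \ = \ F+F^* \ = \ F^*\,(1+F^*F).
\]
The theorem then follows by expanding two identities, \eqref{E:zetaD2} and \eqref{E:zetaD}, at $s=0$. These also replace the trigonometric computations of \cite{AB}.

We keep from \cite{AB} the pairing of $\lam$ with $-\bar\lam$ and the comparison with $D^2$. The similarity of a pseudo-differential idempotent to a self-adjoint one is well known; Br\"uning and Lesch apply it to residues in the proof of \cite[Lemma~2.7]{BL}. Our contribution is the observation that, for a symmetric spectrum, this elementary device replaces Wodzicki's theorem altogether.

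Here is the plan of the paper.

Section~\ref{S:prelim} states the theorems of Seeley and Lidskii and recalls two classical local facts about traces. The earlier proofs rest on this material as well. We prove the two facts so that the reader can see that nothing global is hidden in them.

Section~\ref{S:main} contains the statement and the proof of the theorem.

Section~\ref{S:example} checks the formulas on the circle.

%-----------------------------------------------------
\section{Preliminaries on complex powers and their traces}\label{S:prelim}

Throughout, $M$ is a closed manifold of dimension $n$ with a fixed smooth positive density, and operators act on sections of a Hermitian vector bundle over $M$. All pseudo-differential operators are classical.

\subsection{Spectral cuts}\label{SS:cuts}
For an angle $\tet$ and an interval $I$ put
\[
  R_\tet=\{\rho e^{i\tet}:\ \rho\ge0\},\qquad
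  L_I=\{\rho e^{i\alpha}:\ \rho>0,\ \alpha\in I\}.
\]
Let $P$ be an invertible elliptic differential operator of order $p\ge1$. One calls $\tet$ a {\em principal angle} for $P$ if, for $\xi\ne0$, the leading symbol of $P$ has no eigenvalues on $R_\tet$. In this case the spectrum of $P$ is discrete, the root space $\Lambda_\lam$ of each eigenvalue $\lam$ is finite-dimensional, and some sector around $R_\tet$ contains only finitely many eigenvalues \cite{Seeley,Shubin}. If, moreover, no eigenvalue lies on $R_\tet$, then $\tet$ is an {\em Agmon angle}.

Whenever we count eigenvalues or sum over them, $\lam$ is repeated $\dim\Lambda_\lam$ times. The symbols $\log_\tet\lam$ and $\lam_\tet^{-s}$ refer to the branch $\tet-2\pi<\arg\lam<\tet$.

\subsection{Holomorphic families}\label{SS:families}
Let $m>0$. Pseudo-differential operators $T(s)$, $s\in\CC$, form a {\em holomorphic family of order $-ms$} if their kernels are holomorphic in $s$ off the diagonal and their local symbols have expansions
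\[
   q(s;x,\xi)\ \sim\ \sum_{j\ge0}q_j(s;x,\xi).
\]
Here $q_j$ is positively homogeneous in $\xi$ of degree $-ms-j$, the functions $q$ and $q_j$ are holomorphic in $s$, and the remainder estimates are locally uniform in $s$. By the formulas for the symbol of a product and of an adjoint, $T(\bar s)^*$ and $AT(s)B$ are families of the same kind, for any fixed pseudo-differential operators $A,B$ of order $0$.

\subsection{The theorems of Seeley and Lidskii}\label{SS:cited}
Let $\tet\in(0,2\pi)$ be an Agmon angle for $P$. Let the contour $\Gamma$ come from infinity along $R_\tet$, run clockwise round a small circle about $0$, and return along $R_\tet$. Seeley's theorem \cite{Seeley}, \cite[\S\S10--11]{Shubin} says that
\[
   P_\tet^{-s}=\frac{i}{2\pi}\int_\Gamma\lam_\tet^{-s}(P-\lam)^{-1}\,d\lam,
   \qquad \RE s>0,
\]
extends to a one-parameter group, which gives the usual powers for $s\in\ZZ$ and is a holomorphic family of order $-ps$. If $a_p+\dots+a_0$ is the local symbol of $P$, then the components of the symbol of $P_\tet^{-s}$ are $q_j=\frac{i}{2\pi}\int_\Gamma\lam_\tet^{-s}\,b_j\,d\lam$ for $\RE s>0$, where
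\begin{equation}\label{E:recursion}
   b_0=(a_p-\lam)^{-1},\qquad
   b_j=-b_0\sum_{\substack{k+l+|\alpha|=j\\ l<j}}
   \frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha a_{p-k}\,\partial_x^\alpha b_l .
\end{equation}
One puts $\zeta_\tet(s,P)=\Tr P_\tet^{-s}$ for $\RE s>n/p$ and, after continuation to $s=0$,
\[
   \Det_\tet P=\exp\big(-\zeta_\tet'(0,P)\big).
\]

Lidskii's theorem \cite{Lid} says that the trace of a trace class operator $T$ is the absolutely convergent sum of its eigenvalues, with algebraic multiplicities. Suppose that $T$ commutes with $P^{-1}$ and has a single eigenvalue $\tau(\lam)$ on each $\Lambda_\lam$. A root space of $T$ with non-zero eigenvalue is finite-dimensional and $P^{-1}$-invariant, so it is the direct sum of its intersections with the spaces $\Lambda_\lam$. Hence
\begin{equation}\label{E:Lidskii}
   \Tr T=\sum_\lam\tau(\lam).
\end{equation}

Both parts of the next lemma are classical. Part (a) underlies the definition of the noncommutative residue \cite{Gui,Wod,KV}, and part (b) is due to Seeley \cite{Seeley}.

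\begin{Lem}\label{L:local}
{\rm (a)} Let $T(s)$ be a holomorphic family of order $-ms$. Then $\Tr T(s)$ continues meromorphically from $\RE s>n/m$ to $\RE s>-1/m$, with at most a simple pole at $0$. Two such families which agree at $s=0$ give the same residue.

{\rm (b)} The function $\zeta_\tet(s,P)$ is regular at $0$. If $n$ is odd and $p$ is even, then $\zeta_\tet(0,P)=0$.
\end{Lem}

\begin{proof}
(a) Take a finite partition of unity $\{\chi_\nu\}$ subordinate to trivializing charts, and cut-off functions $\psi_\nu$ in these charts with $\psi_\nu=1$ near the support of $\chi_\nu$. Let $q^\nu$ be the symbol of $\chi_\nu T(s)\psi_\nu$, regarded as an operator on $\RR^n$, and set
\[
   t(s,\xi)=(2\pi)^{-n}\sum_\nu\int\tr q^\nu(s;x,\xi)\,dx\ \sim\ \sum_{j\ge0}t_j(s,\xi).
\]
For $\RE s>n/m$ we have $\Tr T(s)=\int_{\RR^n}t\,d\xi$. Integrating the homogeneous terms in polar coordinates gives
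\begin{equation}\label{E:polar}
   \Tr T(s)=\int_{|\xi|\le1}t\ +\int_{|\xi|\ge1}\Big(t-\sum_{j=0}^n t_j\Big)
   \ +\ \sum_{j=0}^n\frac1{ms+j-n}\int_{|\xi|=1}t_j .
\end{equation}
The first two terms are holomorphic for $\RE s>-1/m$. So the residue at $0$ is $\frac1m\int_{|\xi|=1}t_n(0,\xi)$, which depends only on $T(0)$.

(b) Take $T(s)=P_\tet^{-s}$ and $m=p$. Since $T(0)=1$, at $s=0$ the function $t=t_0$ is a constant $c$, and $t_j=0$ for $j>0$. Thus there is no pole, and the terms of \eqref{E:polar} other than the summand $j=n$ add up at $s=0$ to
\[
   c\,\operatorname{vol}\{|\xi|\le1\}-\frac cn\,\operatorname{vol}\{|\xi|=1\}=0 .
\]
If $p$ is even, the polynomial $a_{p-k}$ has parity $(-1)^k$ in $\xi$. By induction from \eqref{E:recursion}, $b_j$ has parity $(-1)^j$, and hence so does $t_j$. For odd $n$ the summand $j=n$ therefore vanishes identically.
\end{proof}

%-----------------------------------------------------
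\section{The determinant of an operator with symmetric spectrum}\label{S:main}

\subsection{The setting}\label{SS:setting}
From now on $n$ is odd, and $D$ is an invertible elliptic differential operator of order $m\ge1$ with self-adjoint leading symbol. We assume that {\em for every eigenvalue $\lam$ of $D$, the number $-\bar\lam$ is an eigenvalue of the same multiplicity}.

Every angle outside $\pi\ZZ$ is principal for $D$. So the numbers $m_\pm$ of eigenvalues on $R_{\pm\pi/2}$ are finite, and there are angles $\tet\in(\pi/2,\pi)$ for which $L_{(\pi/2,\tet]}$ and $L_{(-\pi/2,\tet-\pi]}$ contain no eigenvalues. Fix any such $\tet$. It is an Agmon angle for $D$.

\begin{Thm}[Abanov--Braverman]\label{T:main}
Under these assumptions,
\[
   \IM\zeta_\tet'(0,D)\ =\ -\pi\,m_+ .
\]
Consequently, $\Det_\tet D$ is real and has the sign $(-1)^{m_+}$.
\end{Thm}

\begin{Rem}
a. The statement about $\Det_\tet D$ extends to all Agmon angles in $(0,\pi)$. Only finitely many eigenvalues lie between two such cuts, and moving the cut across one of them changes $\zeta_\tet'(0,D)$ by $\pm2\pi i$.

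b. Self-adjointness of the leading symbol serves only to make the angles $\pm\pi/2$, $\tet$ and $\tet-\pi$ principal. The proof applies unchanged if the leading symbol merely has no imaginary eigenvalues for $\xi\neq0$, and $\tet$ is close enough to $\pi/2$.
\end{Rem}

\subsection{The right half of the spectrum}\label{SS:half}
By the choice of $\tet$, for each eigenvalue $\lam$ exactly one of the numbers $\pm\lam$ lies in $L_{(\tet-\pi,\pi/2]}$. Call it $\hat\lam$. Thus $\hat\lam=\lam$ if $\RE\lam>0$ or $\lam\in R_{\pi/2}$, and $\hat\lam=-\lam$ otherwise.

Neither $D$ nor its leading symbol has eigenvalues on the line $R_\tet\cup R_{\tet-\pi}$, so $2\tet$ is an Agmon angle for $D^2$. The operators $D_\tet^{-s}$ and $(D^2)_{2\tet}^{-s/2}$ commute with $D$. By Cauchy's formula, each has a single eigenvalue on the root space $\Lambda_\lam$ of $D$, equal respectively to
\begin{equation}\label{E:eigen}
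   \lam_\tet^{-s}\qquad\text{and}\qquad(\lam^2)_{2\tet}^{-s/2}=\hat\lam_\tet^{-s}.
\end{equation}
We shall express both $\zeta$-functions through
\[
   f(s)=\sum_{\RE\lam>0}\lam^{-s},\qquad\RE s>n/m,
\]
where the powers are principal; on the right half-plane they agree with $\lam_\tet^{-s}$. The following lemma takes the place of Wodzicki's theorem.

\begin{Lem}\label{L:real}
The function $f$ continues meromorphically to $\RE s>-1/m$. It has at most a simple pole at $0$, and its residue there is real.
\end{Lem}

\begin{proof}
The operator $F=D\,(D^2)_{2\tet}^{-1/2}$ is pseudo-differential of order $0$, commutes with $D$, and satisfies $F^2=1$. By \eqref{E:eigen}, it acts on $\Lambda_\lam$ as $\lam/\hat\lam=\pm1$. Put $T(s)=\frac12(1+F)D_\tet^{-s}$. By \eqref{E:Lidskii},
\[
   \Tr T(s)=f(s)+\sum_{\lam\in R_{\pi/2}}\lam_\tet^{-s}.
\]
The last sum is finite. So Lemma~\ref{L:local}(a) gives the continuation of $f$, and $f$ has the same residue $r$ at $0$ as $\Tr T(s)$.

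Let $G=1+F^*F$. Both $G$ and its leading symbol are $\ge1$. Hence $G$ is elliptic and invertible, and $G^{-1}$ is pseudo-differential of order $0$. Since $GF=F+F^*=F^*G$, the holomorphic family $G^{-1}T(\bar s)^*G$ agrees with $T(s)$ at $s=0$. Its trace is $\overline{\Tr T(\bar s)}$, which has residue $\bar r$. By Lemma~\ref{L:local}(a), $r=\bar r$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof}
By the symmetry of the spectrum, $\sum_{\RE\lam<0}(-\lam)^{-s}=\overline{f(\bar s)}$. An eigenvalue with $\RE\lam<0$ has argument in $(\tet-2\pi,-\pi/2)$, so $\lam_\tet^{-s}=e^{i\pi s}(-\lam)^{-s}$. Thus \eqref{E:Lidskii} and \eqref{E:eigen} give
\begin{align}
   \zeta_{2\tet}(s/2,D^2)\ &=\ f(s)+\overline{f(\bar s)}
        +\sum_{\RE\lam=0}\hat\lam_\tet^{-s},\label{E:zetaD2}\\
   \zeta_\tet(s,D)\ &=\ f(s)+e^{i\pi s}\,\overline{f(\bar s)}
        +\sum_{\RE\lam=0}\lam_\tet^{-s}.\label{E:zetaD}
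\end{align}
Each of the two sums has $m_++m_-$ terms, and both identities persist near $s=0$ by analytic continuation.

By Lemma~\ref{L:local}(b), the left side of \eqref{E:zetaD2} is regular and vanishes at $0$. Hence the residue $r$ of $f$ satisfies $r+\bar r=0$, and Lemma~\ref{L:real} gives $r=0$. We may therefore set $s=0$ in \eqref{E:zetaD2}:
\begin{equation}\label{E:f0}
   2\RE f(0)=-(m_++m_-).
\end{equation}
Differentiating \eqref{E:zetaD} at $0$ yields
\begin{equation}\label{E:derivative}
   \zeta_\tet'(0,D)=2\RE f'(0)+i\pi\,\overline{f(0)}-\sum_{\RE\lam=0}\log_\tet\lam .
\end{equation}
By \eqref{E:f0}, the imaginary part of the right side is
\[
   -\frac\pi2\,(m_++m_-)-\frac\pi2\,(m_+-m_-)\ =\ -\pi\,m_+ .
\]
This proves the theorem.\hfill$\square$

\begin{Rem}
Without Lemma~\ref{L:real}, the Laurent expansions of \eqref{E:zetaD2} and \eqref{E:zetaD} still give
\[
   \IM\zeta_\tet'(0,D)=-\pi\,m_++\frac{\pi^2}2\,\IM r .
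\]
So the reality of $r$ is exactly what the theorem requires.
\end{Rem}

%-----------------------------------------------------
\section{An example on the circle}\label{S:example}

Consider the first example of \cite{AB}, namely $D=-i\frac d{dt}+ia$ on $\RR/2\pi\ZZ$, with real $a\ne0$. Its eigenvalues are $k+ia$, $k\in\ZZ$, so $f$ is the Hurwitz $\zeta$-function with parameter $1+ia$. Therefore
\[
   f(0)=-\frac12-ia,\qquad
   e^{-2\RE f'(0)}=\frac{2\pi}{|\Gamma(1+ia)|^2}=\frac{2\sinh\pi a}{a}.
\]
The first equality agrees with \eqref{E:f0}, since $m_++m_-=1$. From \eqref{E:derivative} we get\footnote{The value given in \cite[Remark~4.2]{AB} differs from this one by the positive factor $e^{-2\pi a}$, which does not affect the sign.}
\[
   \Det_\tet D=\frac{2\sinh\pi a}{a}\cdot ie^{\pi a}\cdot ia=1-e^{2\pi a}.
\]
This number is negative precisely when $a>0$, that is, when $m_+=1$.

%-----------------------------------------------------
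\begin{thebibliography}{99}

\bibitem{AB}
A.~G. Abanov and M.~Braverman, \emph{Topological calculation of the phase of the determinant of a non self-adjoint elliptic operator}, Comm. Math. Phys. \textbf{259} (2005), 287--305; arXiv:math-ph/0401037.

\bibitem{APS}
M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. III}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

\bibitem{Br}
M.~Braverman, \emph{Symmetrized trace and symmetrized determinant of odd class pseudo-differential operators}, arXiv:math-ph/0702060.

\bibitem{BK}
M.~Braverman and T.~Kappeler, \emph{Refined analytic torsion}, J. Differential Geom. \textbf{78} (2008), 193--267; arXiv:math/0505537.

\bibitem{BL}
J.~Br\"uning and M.~Lesch, \emph{On the $\eta$-invariant of certain nonlocal boundary value problems}, Duke Math. J. \textbf{96} (1999), 425--468; arXiv:dg-ga/9609001.

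\bibitem{Gil}
P.~B. Gilkey, \emph{The residue of the global $\eta$ function at the origin}, Adv. in Math. \textbf{40} (1981), 290--307.

\bibitem{Gui}
V.~Guillemin, \emph{A new proof of Weyl's formula on the asymptotic distribution of eigenvalues}, Adv. in Math. \textbf{55} (1985), 131--160.

\bibitem{KV}
M.~Kontsevich and S.~Vishik, \emph{Geometry of determinants of elliptic operators}, arXiv:hep-th/9406140.

\bibitem{Lid}
V.~B. Lidski\u{\i}, \emph{Non-selfadjoint operators with a trace}, Dokl. Akad. Nauk SSSR \textbf{125} (1959), 485--487.

\bibitem{Seeley}
R.~T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math., vol.~10, Amer. Math. Soc., 1967, pp.~288--307.

\bibitem{Shubin}
M.~A. Shubin, \emph{Pseudodifferential operators and spectral theory}, 2nd ed., Springer-Verlag, Berlin, 2001.

\bibitem{Wod}
M.~Wodzicki, \emph{Local invariants of spectral asymmetry}, Invent. Math. \textbf{75} (1984), 143--177.

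\end{thebibliography}
\end{document}
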